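\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Lang}{\mathfrak{L}}
\newcommand{\hVFE}{\mathrm{hVFE}_0}
\newcommand{\inv}[1]{#1^{\mathrm{inv}}}
\newcommand{\gen}[2]{#1[#2\rangle}
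\newcommand{\VFs}{\mathbf{VF}}
\newcommand{\RVs}{\mathbf{RV}}
\newcommand{\Gs}{\mathbf{\Gamma}}
\newcommand{\step}[2]{\par\medskip\noindent\textsc{step #1.} \textit{#2}\par}
\newcommand{\stepend}[1]{\hfill$\blacksquare^{#1}$}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Eliminating field quantifiers in valued fields with an endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ramello's relative quantifier elimination for valued fields of residue characteristic zero with a non-surjective endomorphism. One lemma on cancellation in Taylor expansions replaces Kaplansky theory and the separate treatment of residual, ramified and immediate extensions. The theorem of Durhan and Onay on automorphisms is proved along the way rather than used.
\end{abstract}

\maketitle

\section{Introduction}

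\subsection{Valued fields}
By the work of Ax, Kochen and Ershov (\cite{AK65}, \cite{Ers65}), first-order questions about a henselian field of residue characteristic zero reduce to questions about its residue field and value group. Basarab and Kuhlmann (\cite{Bas91}, \cite{Kuh94}) sharpened this to an elimination of field quantifiers relative to the leading term structure $\RV$, which combines the two. Such theorems are usually proved by extending a partial embedding in three different ways: one enlarges the residue field, one enlarges the value group, and one handles immediate extensions through Kaplansky's theory of pseudo-Cauchy sequences (\cite{Kap42}).

\subsection{Endomorphisms of valued fields}
This scheme was adapted to valued fields with an automorphism $\sigma$, first for isometries (\cite{BMS07}, \cite{AvdD11}) and contractive automorphisms (\cite{Azg10}), and then in general by Durhan and Onay (\cite{DO15}; see also \cite{Rid17}). Non-surjective endomorphisms were studied by Chatzidakis and Hrushovski without a valuation (\cite{CH04}), and by Dor and Halevi in the contractive case (\cite{DH23}). Ramello then proved the following theorem, which puts no restriction on how $\sigma$ acts on the value group (\cite[Theorems 1 and 5.4]{Ram24}). Its language contains the $\lambda$-functions recalled in Section~\ref{prelim}.

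\begin{mtheorem}[Theorem~\ref{qe}]\label{main}
The theory $\hVFE$ of non-inversive, weakly $\sigma$-henselian valued difference fields $K$ of residue characteristic zero, in which $\sigma(K)$ is relatively algebraically closed, eliminates field quantifiers resplendently relative to $\RVs$ and $\Gs$.
\end{mtheorem}

Ramello's proof follows the three-part scheme. It uses the uniqueness of $\sigma$-algebraically maximal immediate extensions from \cite{DO15}, extension lemmas from \cite{AvdD11}, and the structure theory of $\sigma$-separable extensions from \cite{DH23}. The intermediate fields must stay $\sigma$-separable in both models, and their residue fields must be made inversive and linearly difference closed. We prove Theorem~\ref{main} without any of this. We quote only two textbook results, Facts~\ref{free} and~\ref{test}.

\subsection{A shorter route}
Let $A$ be the domain of a partial embedding and let $a\notin A$. If the Taylor expansion of $p(a)$ around some $c\in A$ has no cancellation, then $\rv(p(a))$ is determined by $\rv(a-c)$ and data from $A$. Otherwise, take a counterexample $p$ of least complexity. The absence of cancellation for its derivatives turns out to give precisely the inequalities needed to apply $\sigma$-henselianity, and we obtain a root of $p$ which is closer to $a$ than every element of $A$ (Lemma~\ref{root}). The argument is the same whichever kind of extension $a$ generates, and it asks nothing of the residue field or value group of $A$. This settles the inversive case.

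For non-surjective $\sigma$, we embed a finitely generated extension of $A$ into the \emph{inversive closure} of the target $L$, prescribing only that finitely many well-chosen elements go to generic elements of $L$. A downward induction shows that the whole image then lies in $L$. Separability of the image is checked once, at the end.

\subsection{Earlier ideas}
Cancellation in Taylor expansions is what Flenner calls a \emph{collision}. For ordinary polynomials he locates collisions near roots of derivatives, following Cohen (\cite[Section 3]{Fle11}, \cite{Coh69}), and this is the closest precedent for Lemma~\ref{root}. Absence of cancellation also appears as \emph{regularity} in \cite{DO15}, where it is used to adjust pseudo-Cauchy sequences. Working with a polynomial of least complexity goes back to Kaplansky, and our minimal polynomials resemble the key polynomials of \cite{NS18}. Lemma~\ref{inversive} is from \cite[Section 3]{Ram24}, and we reprove it. Descending from the inversive closure, using a separating $\sigma$-transcendence basis, and choosing its image generically inside a ball are all ideas of \cite{DH23}, also used in \cite{Ram24}. Our contribution is the uniform treatment of difference polynomials in Lemma~\ref{root} and Section~\ref{setup}, and the direct descent in Section~\ref{embedding}.

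\subsection{The plan}
\begin{itemize}
\item Section~\ref{prelim} fixes the notation and the language.
\item Section~\ref{hensel} draws the consequences of $\sigma$-henselianity that we need.
\item Section~\ref{setup} lifts embeddings of leading terms to inversive fields.
\item Section~\ref{embedding} proves the embedding lemma and Theorem~\ref{main}.
\end{itemize}

\section{Preliminaries}\label{prelim}

All valued fields have residue characteristic zero.

\subsection{Notation}
A valued field $(K,v)$ has valuation ring $\OO_K$, maximal ideal $\m_K$, residue field $k_K$ and value group $\Gamma_K$. An \emph{open ball} is a set $\{x : v(x-c)>\gamma\}$ with $\gamma\in\Gamma_K$. A \emph{valued difference field} is a valued field with an endomorphism $\sigma$ such that $\sigma^{-1}(\OO_K)=\OO_K$. We write $\sigma$ also for all induced maps; on $\Gamma_K$ it is strictly increasing. The field is \emph{inversive} if $\sigma$ is onto. The inversive closure $\inv K=\bigcup_n\sigma^{-n}(K)$ is an increasing union of copies of $K$.

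For a difference subfield $A$ and a tuple $x$, put $\gen{A}{x}=A(x,\sigma x,\sigma^2x,\dots)$. An element $t$ is \emph{$\sigma$-transcendental} over $A$ if $t,\sigma t,\dots$ are algebraically independent over $A$. If it is not, then some $\sigma^nt$ is algebraic over $A(t,\dots,\sigma^{n-1}t)$, and applying $\sigma$ repeatedly shows that $\gen{A}{t}$ has finite transcendence degree over $A$. Hence a $\sigma$-transcendental element stays so over any difference field extension of $A$ of finite transcendence degree.

\subsection{Difference polynomials}
The ring $A[X]_\sigma$ consists of the expressions $p(X)=P(X,\sigma X,\dots,\sigma^nX)$ with $P\in A[X_0,\dots,X_n]$. If $X_n$ occurs in $P$, then $p$ has \emph{order} $n$ and \emph{complexity} $(n,\deg_{X_n}P,\deg P)$. Complexities are well-ordered lexicographically, with the constants placed at the bottom. We write $p^f$ for the result of applying a map $f$ to the coefficients.

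For $J=(j_0,\dots,j_n)\in\mathbb N^{n+1}$ put $x^J=\prod_i\sigma^i(x)^{j_i}$ and $J(\gamma)=\sum_ij_i\sigma^i(\gamma)$, so that $v(x^J)=J(v(x))$. The Taylor coefficients $p_J$ are defined by
\[
p(X+Y)=\sum_Jp_J(X)\,Y^J .
\]
If $e_i$ is the $i$-th unit multi-index, we write $\partial_ip$ for $p_{e_i}$. If $p$ is non-constant and $J\neq0$, then $p_J$ has smaller complexity than $p$. Also $(p_J)_I$ is a positive integer multiple of $p_{J+I}$, so the two take values of the same valuation.

\subsection{$\sigma$-separability}
An extension $A\subseteq K$ of difference fields is \emph{$\sigma$-separable} if $A$ and $\sigma(K)$ are linearly disjoint over $\sigma(A)$. We need the following from field theory.

\begin{fact}[{\cite[Chapter VIII, \S\S3--4]{Lan02}}]\label{free}
Let $E$ and $C$ be subfields of a field of characteristic zero, both containing $F$.
\begin{enumerate}
\item If $E$ and $C$ are linearly disjoint over $F$, then every subset of $E$ that is algebraically independent over $F$ is algebraically independent over $C$.
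\item If $F$ is relatively algebraically closed in $E$, and some transcendence basis of $E$ over $F$ is algebraically independent over $C$, then $E$ and $C$ are linearly disjoint over $F$.
\end{enumerate}
\end{fact}

\subsection{Leading terms and the language}
Let $\RV_K=K^\times/(1+\m_K)\cup\{0\}$, with quotient map $\rv$. For $x\ne0$ we have $\rv(x)=\rv(y)$ if and only if $v(x-y)>v(x)$. The relation $\oplus$ is the set of triples $(\rv(x),\rv(y),\rv(x+y))$ with $x,y\in K^\times$.

We use the language of \cite{Ram24}, and call it $\Lang$. It has a field sort $\VFs$ with $\{+,-,\cdot,0,1,\sigma\}$, a sort $\RVs$ with $\{\oplus,\cdot,0,1,\sigma\}$, a sort $\Gs$ with $\{+,\leq,0,\infty,\sigma\}$, and the maps $\rv\colon\VFs\to\RVs$ and $v\colon\RVs\to\Gs$. On $\VFs$ it also has functions $\lambda_n^i(x_1,\dots,x_n,y)$ for $1\leq i\leq n$. If $x_1,\dots,x_n$ are linearly independent over $\sigma(K)$ and $y$ is in their $\sigma(K)$-span, these are determined by $y=\sum_i\sigma(\lambda_n^i(x_1,\dots,x_n,y))\,x_i$. Otherwise they are $0$.

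The residue field is the subset $\{0\}\cup v^{-1}(0)$ of $\RV_K$, and the sum of $\alpha,\beta\in k_K^\times$ is the unique $\xi\in k_K$ with $\oplus(\alpha,\beta,\xi)$. So an embedding $\theta\colon(\RV_K,\Gamma_K)\to(\RV_L,\Gamma_L)$ is multiplicative, commutes with $\sigma$ and $v$, is strictly increasing on values, and restricts to a field embedding $k_K\to k_L$. These are the only properties of $\theta$ used before Section~\ref{embedding}.

A finite sum $\sum_ix_i$ has \emph{no cancellation} if $v(\sum_ix_i)=\min_iv(x_i)$.

\begin{lemma}\label{sums}
Let $\theta$ be as above, and let $x_1,\dots,x_n\in K$ and $y_1,\dots,y_n\in L$ satisfy $\rv(y_i)=\theta(\rv(x_i))$. Then $\sum x_i$ has no cancellation if and only if $\sum y_i$ has none, and in that case $\rv(\sum y_i)=\theta(\rv(\sum x_i))$.
\end{lemma}
\begin{proof}
We may assume that $x_1\neq0$ has least value among the $x_i$, and then the same holds for $y_1$ among the $y_i$. Dividing by these, assume $x_1=1$ and $y_1=1$. Now $\res(y_i)=\theta(\res(x_i))$ for all $i$, so $\res(\sum y_i)=\theta(\res(\sum x_i))$. A sum has no cancellation exactly when its residue is non-zero, and this residue is then its leading term.
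\end{proof}

\section{$\sigma$-henselianity and cancellation}\label{hensel}

\subsection{$\sigma$-henselianity}
The following definitions are those of \cite{DO15} and \cite{Ram24}.

\begin{definition}
A non-constant $p\in K[X]_\sigma$ is in \emph{$\sigma$-henselian configuration} at $a\in K$, with \emph{radius} $\gamma\in\Gamma_K$, if
\begin{enumerate}
\item[(H1)] $v(p(a))=\min_i\bigl(v(\partial_ip(a))+\sigma^i(\gamma)\bigr)$, and
\item[(H2)] $v(p_J(a))+J(\gamma)<v(p_{J+I}(a))+(J+I)(\gamma)$ whenever $I,J\neq0$ and $p_J\neq0$.
\end{enumerate}
We call $K$ \emph{strongly $\sigma$-henselian} if in every such configuration $p$ has a root $b\in K$ with $v(b-a)=\gamma$. We call it \emph{weakly $\sigma$-henselian} if this is required only when $\partial_0p\neq0$.
\end{definition}

\begin{definition}
The $\Lang$-theory $\hVFE$ says that $K$ is a non-inversive, weakly $\sigma$-henselian, non-trivially valued\footnote{In \cite{Ram24}, $\sigma$ is onto on the residue field by convention, which forces the valuation of a non-inversive field to be non-trivial. In any case, for the trivial valuation $\rv$ is a bijection and field quantifiers can simply be replaced by quantifiers over $\RVs$.} difference field of residue characteristic zero, and that $\sigma(K)$ is relatively algebraically closed in $K$.
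\end{definition}

\subsection{The inversive closure}

\begin{lemma}\label{inversive}
Let $K\vDash\hVFE$. Then:
\begin{enumerate}
\item $\sigma(K)$ is dense in $\inv K$, and the fields $\sigma(K)$, $K$, $\inv K$ have the same value group, residue field and leading terms;
\item $\inv K$ is strongly $\sigma$-henselian;
\item $K$ is relatively algebraically closed in $\inv K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a\in\OO_K$, $0\neq\epsilon\in\m_K$, and $p=\sigma X-\epsilon X-a$. One of $p(0)$, $p(1)$ is a unit, and at that point $p$ is in $\sigma$-henselian configuration with radius $0$. So $p$ has a root $b\in\OO_K$, and $v(\sigma b-a)\geq v(\epsilon)$. Thus the closure of $\sigma(K)$ in $K$ contains $\OO_K$. Being a subfield, it is $K$. It follows that each step of the tower $\sigma(K)\subseteq K\subseteq\sigma^{-1}(K)\subseteq\cdots$ is dense, and so adds no values, residues or leading terms.

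(2) Let $p$ be in configuration at $a\in\inv K$ with radius $\gamma$. Write $p(X)=q(\sigma^mX)$ with $\partial_0q\neq0$. If $J^+$ denotes $J$ preceded by $m$ zeros, then $p_{J^+}(a)=q_J(\sigma^ma)$ and $J^+(\gamma)=J(\sigma^m\gamma)$, and all other Taylor coefficients of $p$ are zero. So $q$ is in configuration at $\sigma^ma$ with radius $\sigma^m\gamma$. These data lie in some $\sigma^{-n}(K)\cong K$, where $q$ therefore has a root $b$ with $v(b-\sigma^ma)=\sigma^m\gamma$. Then $\sigma^{-m}b$ is the required root of $p$.

(3) Each field of the tower is relatively algebraically closed in the next.
\end{proof}

\begin{lemma}\label{saturated}
Let $L\vDash\hVFE$ be $\kappa$-saturated, with $\kappa$ infinite.
\begin{enumerate}
\item The intersection of a chain of fewer than $\kappa$ open balls of $\inv L$ contains an open ball.
\item If $S\subseteq L$ and $|S|<\kappa$, then every open ball of $\inv L$ contains an element of $L$ which is transcendental over $\sigma(L)(S)$.
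\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{inversive}(1), the balls have centres in $L$ and radii in $\Gamma_L$. Saturation gives a common point in $L$ and an upper bound for the radii in $\Gamma_L$.

(2) Any $w\in L\setminus\sigma(L)$ is transcendental over $\sigma(L)$. Hence, for all $d\geq2$ and $r$, the elements $w,w^d,\dots,w^{d^r}$ satisfy no non-zero polynomial over $\sigma(L)$ of degree less than $d$ in each variable. By saturation, $L$ has transcendence degree at least $\kappa$ over $\sigma(L)$. So some $u\in L$ is transcendental over $\sigma(L)(S)$. By Lemma~\ref{inversive}(1), the given ball contains $c+\epsilon u$ for suitable $c\in\sigma(L)$ and $\epsilon\in\sigma(L)^\times$.
\end{proof}

\subsection{Resolved polynomials}
In this subsection $M$ is inversive and strongly $\sigma$-henselian, $A\subseteq M$ is any subfield, $a\in M\setminus A$, and $p\in M[X]_\sigma$.

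\begin{definition}
We say that $p$ is \emph{resolved at $a$} over $A$ if, for some $c\in A$, the sum
\begin{equation}\label{taylor}
p(a)=\sum_Jp_J(c)\,(a-c)^J
\end{equation}
has no cancellation. Such a $c$ is a \emph{witness}.
\end{definition}

Constants, including $0$, are resolved. If $p\neq0$, then some term of \eqref{taylor} is non-zero. Thus \emph{a non-zero polynomial which is resolved at $a$ does not vanish at $a$}.

\begin{lemma}\label{criterion}
Let $c\in A$ and $\gamma=v(a-c)$. Then $c$ is a witness for $p$ if and only if
\[
v(p(a))\leq v(p_J(a))+J(\gamma)\quad\text{for all }J.
\]
In particular, if $c$ is a witness, then so is every $c'\in A$ with $v(a-c')\geq v(a-c)$.
\end{lemma}
\begin{proof}
Put $\mu(x)=\min_J\bigl(v(p_J(x))+J(\gamma)\bigr)$. Expanding each $p_J(a)$ around $c$ gives $\mu(a)\geq\mu(c)$, and by symmetry $\mu(a)=\mu(c)$. By definition $c$ is a witness if and only if $v(p(a))=\mu(c)$. Finally, $v(p(a))$ is the entry $J=0$ in the minimum defining $\mu(a)$.
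\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{root}
Suppose that $p$ is not resolved at $a$ over $A$, but every $p_J$ with $J\neq0$ is. Then $p$ has a root $a'\in M$ such that
\[
v(a'-a)>v(a-c)\quad\text{for all }c\in A.
\]
If $p$ is an ordinary polynomial and $p(a)=0$, then $a$ is the only such root.
\end{lemma}
\begin{proof}
Note that $p$ is not constant. By Lemma~\ref{criterion}, the $p_J$ with $J\neq0$ have a common witness $c_0$. With $\gamma_0=v(a-c_0)$, the same lemma gives
\begin{equation}\label{derivs}
v(p_J(a))\leq v(p_{J+I}(a))+I(\gamma_0)\quad\text{for all $J\neq0$ and all $I$.}
\end{equation}
Moreover $p_J(a)\neq0$ whenever $J\neq0$ and $p_J\neq0$. Hence (H2) holds for every $\gamma>\gamma_0$.

If $p(a)=0$, take $a'=a$. Otherwise put
\[
\gamma=\max\bigl\{\sigma^{-i}\bigl(v(p(a))-v(\partial_ip(a))\bigr):\partial_ip\neq0\bigr\},
\]
so that (H1) holds. Let $c\in A$ be such that $\delta=v(a-c)\geq\gamma_0$, and suppose that $\gamma\leq\delta$. Any $J\neq0$ can be written as $e_i+I$, and then (H1) and \eqref{derivs} give
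\[
v(p(a))\leq v(\partial_ip(a))+\sigma^i(\delta)\leq v(p_J(a))+J(\delta).
\]
So $c$ is a witness for $p$, a contradiction. Therefore $\gamma>\gamma_0$, and $\gamma>v(a-c)$ for all $c\in A$. Thus $p$ is in $\sigma$-henselian configuration at $a$, and it has a root $a'$ with $v(a'-a)=\gamma$.

For the last claim, let $a'\neq a$ satisfy $v(a'-a)>\gamma_0$. By (H2) for this value, the term $j=1$ in $p(a')=\sum_{j\geq1}p_j(a)(a'-a)^j$ has finite value, strictly smaller than that of every other term. So $p(a')\neq0$.
\end{proof}

\section{Lifting embeddings of leading terms}\label{setup}

\begin{assumption}\label{setting}
In this section $M$ and $N$ are inversive and strongly $\sigma$-henselian, and $\theta\colon(\RV_M,\Gamma_M)\to(\RV_N,\Gamma_N)$ has the properties listed before Lemma~\ref{sums}. The intersection of any chain of at most $|M|$ open balls of $N$ contains an open ball.
\end{assumption}

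\subsection{Lifts}

\begin{definition}
A \emph{lift} is a field embedding $f\colon A\to N$, defined on a subfield $A\subseteq M$, such that $\rv(f(c))=\theta(\rv(c))$ for all $c\in A$. It is a \emph{$\sigma$-lift} if moreover $\sigma(A)\subseteq A$ and $f\sigma=\sigma f$. Given a lift $f$, we say that $b\in N$ \emph{matches} $a\in M\setminus A$ if
\[
\rv(b-f(c))=\theta(\rv(a-c))\quad\text{for all }c\in A.
\]
\end{definition}

A matching element lies outside $f(A)$. If $b$ matches $a$, then $b'$ matches $a$ if and only if $v(b'-b)>v(b-f(c))$ for all $c\in A$.

The next two lemmas cover two cases at once. In both, $f\colon A\to N$ is a lift, and \emph{either $\PP=A[X]$, or $f$ is a $\sigma$-lift and $\PP=A[X]_\sigma$}.

\begin{lemma}\label{match}
Let $a\in M\setminus A$.
\begin{enumerate}
\item The set of elements matching $a$ contains an open ball.
\item Let $b$ match $a$ and let $p\in\PP$. Then $p$ is resolved at $a$ over $A$ if and only if $p^f$ is resolved at $b$ over $f(A)$, and in that case $\rv(p^f(b))=\theta(\rv(p(a)))$.
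\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $c\in A$, the set $D_c=\{b:\rv(b-f(c))=\theta(\rv(a-c))\}$ is an open ball. If $v(a-c')\geq v(a-c)$, then the sum $a-c=(a-c')+(c'-c)$ has no cancellation, so $D_{c'}\subseteq D_c$ by Lemma~\ref{sums}. Thus the $D_c$ form a chain, and Assumption~\ref{setting} applies.

(2) For each $c\in A$, apply Lemma~\ref{sums} to the expansions $p(a)=\sum_Jp_J(c)(a-c)^J$ and $p^f(b)=\sum_Jf(p_J(c))(b-f(c))^J$.
\end{proof}

\subsection{Adding a root}
Call $(a,p)$ a \emph{critical pair} for $\PP$ if $a\in M\setminus A$, $p\in\PP\setminus\{0\}$, $p(a)=0$, and every member of $\PP$ of smaller complexity than $p$ is resolved at $a$ over $A$.

\begin{lemma}\label{critical}
\leavevmode
\begin{enumerate}
\item If some member of $\PP$ is not resolved at some element of $M\setminus A$, then there is a critical pair for $\PP$.
\item If $(a,p)$ is a critical pair and $p$ has order $n$, then there are $b\in N$ and a lift $g$ on $A(a,\dots,\sigma^na)$ extending $f$, with $g(\sigma^ia)=\sigma^ib$ for all $i\leq n$.
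\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $p\in\PP$ of least complexity which is not resolved at some $a\in M\setminus A$. The root $a'$ given by Lemma~\ref{root} is not in $A$, and $(a',p)$ is critical.

(2) Let $b$ match $a$. Since $p$ is not resolved at $a$, Lemma~\ref{match}(2) shows that $p^f$ satisfies the hypotheses of Lemma~\ref{root} at $b$ over $f(A)$. The resulting root still matches $a$, so we may assume that $p^f(b)=0$. For every non-zero $q\in\PP$ of smaller complexity than $p$, we have
\begin{equation}\label{lower}
\rv(q^f(b))=\theta(\rv(q(a)))\neq0 .
\end{equation}
Write $p=P(X,\dots,\sigma^nX)$ and $d=\deg_{X_n}P$. Then \eqref{lower} applies to all non-zero $q$ of order at most $n$ and of degree less than $d$ in $\sigma^nX$. Hence $a,\dots,\sigma^{n-1}a$ are algebraically independent over $A$, and $P(a,\dots,\sigma^{n-1}a,X_n)$ is, up to a scalar, the minimal polynomial of $\sigma^na$ over $A(a,\dots,\sigma^{n-1}a)$. The same holds for $b$ and $P^f$ over $f(A)$. This gives a field embedding $g$ as in the statement. Every non-zero element of its domain is a quotient $q_1(a)/q_2(a)$ with $q_1,q_2$ as in \eqref{lower}, so $g$ is a lift.
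\end{proof}

Existence in the next lemma is classical (\cite{Bas91}, \cite{Kuh94}). Uniqueness is what will make our extensions commute with $\sigma$.

\begin{lemma}\label{algebraic}
Every lift $f\colon A\to N$ extends uniquely to a lift on the relative algebraic closure $\widetilde A$ of $A$ in $M$.
\end{lemma}
\begin{proof}
Let $A\subseteq B\subsetneq\widetilde A$ be an intermediate field to which $f$ extends as a lift. The minimal polynomial over $B$ of an element of $\widetilde A\setminus B$ is not resolved at that element. So there is a critical pair $(a,p)$ for $B[X]$, and $a\in\widetilde A\setminus B$. By Lemma~\ref{critical}(2) the lift extends to $B(a)$. Existence now follows from Zorn's lemma.

Suppose that $g\neq h$ are two lifts on $\widetilde A$ extending $f$. Let $B$ be the field on which they agree, and take $(a,p)$ as above. Both $g(a)$ and $h(a)$ are roots of $p^g=p^h$, and both match $a$ with respect to $g|_B$. By Lemma~\ref{match}(2), $p^g$ satisfies the hypotheses of Lemma~\ref{root} at $g(a)$ over $g(B)$. The last claim of that lemma gives $h(a)=g(a)$, contradicting $a\notin B$.
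\end{proof}

\begin{lemma}\label{sigmaalgebraic}
Let $f\colon A\to N$ be a $\sigma$-lift, and suppose that some member of $A[X]_\sigma$ is not resolved at some element of $M\setminus A$. Then $f$ extends to a $\sigma$-lift on a field $B\supsetneq A$ of finite transcendence degree over $A$.
\end{lemma}
\begin{proof}
Take $(a,p)$, $n$, $b$ and $g$ from Lemma~\ref{critical}. Let $B$ be the relative algebraic closure of $B_0=A(a,\dots,\sigma^{n-1}a)$ in $M$. Then $B$ contains $B_0(\sigma^na)$, which contains $a$ and $\sigma(B_0)$. Hence $\sigma(B)\subseteq B$. By Lemma~\ref{algebraic}, $g$ extends to a lift on $B$. Since $\theta$ commutes with $\sigma$, the map $\sigma^{-1}g\sigma$ is also a lift on $B$. It agrees with $g$ on $A$ and on $\sigma^ia$ for $i<n$, hence on $B_0$. By uniqueness, $\sigma^{-1}g\sigma=g$.
\end{proof}

\subsection{The inversive case}

\begin{proposition}\label{lifting}
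Let $f\colon A\to N$ be a $\sigma$-lift.
\begin{enumerate}
\item If $t\in M$ is $\sigma$-transcendental over $A$, then there is an open ball $D\subseteq N$ such that, for each $b\in D$, $f$ extends to a $\sigma$-lift on $\gen{A}{t}$ sending $t$ to $b$.
\item $f$ extends to a $\sigma$-lift $M\to N$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Zorn's lemma, we may assume that $f$ is maximal among the $\sigma$-lifts over whose domain $t$ is $\sigma$-transcendental. By Lemma~\ref{sigmaalgebraic}, every $q\in A[X]_\sigma$ is then resolved at $t$. Let $D$ be an open ball of elements matching $t$, and let $b\in D$. By Lemma~\ref{match}(2), $\rv(q^f(b))=\theta(\rv(q(t)))$ for all $q\in A[X]_\sigma$. So $b$ is $\sigma$-transcendental over $f(A)$, and $q(t)\mapsto q^f(b)$ defines a $\sigma$-lift on $\gen{A}{t}$.

(2) We may assume that $f$ is a maximal $\sigma$-lift. If $t\in M\setminus A$, then every $q\in A[X]_\sigma$ is resolved at $t$ by Lemma~\ref{sigmaalgebraic}. So $t$ is $\sigma$-transcendental over $A$, and (1) contradicts maximality.
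\end{proof}

\section{The embedding lemma and quantifier elimination}\label{embedding}

\subsection{The embedding lemma}

\begin{lemma}[Embedding lemma]\label{embed}
Let $K,L\vDash\hVFE$, with $L$ being $|K|^+$-saturated. Let $f$ be an $\Lang$-embedding of a substructure of $K$ into $L$, and let $\theta\colon(\RV_K,\Gamma_K)\to(\RV_L,\Gamma_L)$ be an embedding which extends $f$ on the sorts $\RVs$ and $\Gs$. Then $f$ extends to an $\Lang$-embedding $K\to L$ which induces $\theta$.
\end{lemma}
\begin{proof}
Put $M=\inv K$ and $N=\inv L$. By Lemmas~\ref{inversive} and~\ref{saturated}(1), Assumption~\ref{setting} holds for $M$, $N$ and $\theta$. Let $R$ be the field sort of the domain of $f$, and let $A=\Frac(R)$. Then $f$ extends to a $\sigma$-lift $A\to L$, which we still call $f$.

\step{0}{The extensions $A\subseteq K$ and $f(A)\subseteq L$ are $\sigma$-separable.}
If a tuple from $R$ is linearly dependent over $\sigma(K)$, then one entry lies in the span of an independent (possibly empty) set of other entries. As $R$ is closed under the $\lambda$-functions, the coefficients lie in $\sigma(R)$. Clearing denominators gives the claim for $A$. The same argument applies to $f(R)\subseteq L$. \stepend{0}

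\step{1}{Reduction to a finite tuple.}
It suffices to find a $\sigma$-lift $g\colon K\to L$ which extends $f$ and sends $\sigma(K)$-linearly independent tuples to $\sigma(L)$-linearly independent ones. Indeed, $g$ preserves linear relations over $\sigma(K)$, so it then commutes with the $\lambda$-functions. These requirements on the family $(g(c))_{c\in K}$ form a set of formulas in $|K|$ variables with at most $|K|$ parameters from $L$. By saturation, it is enough to satisfy those which involve a given finite tuple $x$ from $K$.

Let $E$ be the relative algebraic closure of $\gen{A}{x}$ in $K$, which is a difference field. We will find a $\sigma$-lift $g\colon E\to L$ extending $f$ such that $g(E)\subseteq L$ is $\sigma$-separable. This is enough: if a tuple from $E$ is linearly independent over $\sigma(K)$, then its image is so over $\sigma(g(E))$, and hence over $\sigma(L)$. \stepend{1}

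\medskip
Let $t=(t_1,\dots,t_r)$ be a maximal subtuple of $x$ which is algebraically independent over $A(\sigma x,\sigma^2x,\dots)$. Thus
\begin{equation}\label{basis}
x\text{ is algebraic over }A(t,\sigma x,\sigma^2x,\dots).
\end{equation}

\step{2}{Each $t_i$ is $\sigma$-transcendental over $\gen{A}{t_1,\dots,t_{i-1}}$.}
We show by induction on $m$ that the tuple $(t,\dots,\sigma^{m-1}t)$ is algebraically independent over $A$. If it is, then $(\sigma t,\dots,\sigma^mt)$ is algebraically independent over $\sigma(A)$. This tuple lies in $\sigma(K)$, so it is algebraically independent over $A$, by Step~0 and Fact~\ref{free}(1). Finally, $t$ is algebraically independent over $A(\sigma t,\dots,\sigma^mt)$ by its choice. \stepend{2}

\step{3}{There is a $\sigma$-lift $g\colon M\to N$ extending $f$ such that $b=g(t)$ lies in $L$ and is algebraically independent over the compositum $\sigma(L)f(A)$.}
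Apply Proposition~\ref{lifting}(1) to $t_1,\dots,t_r$ in turn. At stage $i$, use Lemma~\ref{saturated}(2) to choose, in the ball provided, an element $b_i\in L$ transcendental over $\sigma(L)f(A)(b_1,\dots,b_{i-1})$. Then apply Proposition~\ref{lifting}(2). \stepend{3}

\step{4}{We have $g(E)\subseteq L$.}
The tuple $y=g(x)$ is finite and lies in $\inv L$, so there is a least $m\geq0$ such that $\sigma^my$ lies in $L$. Suppose that $m>0$. Applying $\sigma^{m-1}g$ to \eqref{basis} shows that $\sigma^{m-1}y$ is algebraic over the field generated by $\sigma^{m-1}(f(A))$, $\sigma^{m-1}b$ and $\sigma^my,\sigma^{m+1}y,\dots$, which is a subfield of $L$. By Lemma~\ref{inversive}(3), $\sigma^{m-1}y$ lies in $L$, a contradiction. So $g(\gen{A}{x})\subseteq L$, and Lemma~\ref{inversive}(3) again gives $g(E)\subseteq L$. \stepend{4}

\step{5}{The extension $g(E)\subseteq L$ is $\sigma$-separable.}
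Put $E'=g(E)$, and let $s$ be a transcendence basis of $f(A)$ over $\sigma(f(A))$. By Step~0 and Fact~\ref{free}(1), $s$ is algebraically independent over $\sigma(L)$. By Step~3, so is $(s,b)$. By \eqref{basis}, $E'$ is algebraic over $\sigma(E')(s,b)$. Thus $(s,b)$ is a transcendence basis of $E'$ over $\sigma(E')$ which is algebraically independent over $\sigma(L)$.

Now $\sigma(E)$ is relatively algebraically closed in $\sigma(K)$, and $\sigma(K)$ is so in $K$. Hence $\sigma(E)$ is relatively algebraically closed in $E$, and likewise $\sigma(E')$ in $E'$. By Fact~\ref{free}(2), $E'$ and $\sigma(L)$ are linearly disjoint over $\sigma(E')$. \stepend{5}

\medskip
The restriction of $g$ to $E$ is the map required in Step~1.
\end{proof}

\begin{remark}
The embedding lemma of \cite[Lemma 5.1]{Ram24} takes $K$ and $L$ to be $\aleph_1$-saturated, and extends an embedding of a countable substructure to a countable substructure containing a given $a\in K$. To recover it, apply Lemma~\ref{embed} to a countable elementary substructure of $K$ containing $a$ and the domain of $f$. Saturation of $K$ is not needed.
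\end{remark}

\subsection{Relative quantifier elimination}

\begin{fact}[{\cite[Proposition 4.3.28]{Mar02}}]\label{test}
Let $T$ be a theory in a language with a constant symbol. Suppose that, whenever $K,L\vDash T$ and $L$ is $|K|^+$-saturated, every embedding of a substructure of $K$ into $L$ extends to an embedding of $K$ into $L$. Then $T$ eliminates quantifiers.
\end{fact}

\begin{theorem}\label{qe}
Let $\Lang^+$ expand $\Lang$ by any symbols that do not involve the sort $\VFs$. Modulo $\hVFE$, every $\Lang^+$-formula is equivalent to one without quantifiers over $\VFs$.
\end{theorem}
\begin{proof}
Add a predicate for each $\Lang^+$-formula that does not involve $\VFs$. It suffices to eliminate all quantifiers in this larger language, and we use Fact~\ref{test}. Let $K$, $L$ and an embedding $f$ be given as there. Thanks to the new predicates, the restriction of $f$ to the sorts other than $\VFs$ is a partial elementary map between the reducts of $K$ and $L$ to these sorts. By saturation, it extends to an elementary embedding $\theta$ of these reducts. Lemma~\ref{embed} extends $f$ to an $\Lang$-embedding $K\to L$ inducing $\theta$. The remaining symbols do not involve $\VFs$, so they are preserved by $\theta$.
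\end{proof}

\begin{remark}
Using Proposition~\ref{lifting}(2) in place of Lemma~\ref{embed}, the same argument eliminates field quantifiers, without $\lambda$-functions, for inversive strongly $\sigma$-henselian fields. This is the theorem of Durhan and Onay \cite{DO15}.
\end{remark}

\subsection{Ax-Kochen/Ershov}
The transfer principles of \cite[Section 5]{Ram24} are derived there from the embedding lemma and quantifier elimination. We record the basic one.

\begin{corollary}
Let $K,L\vDash\hVFE$. Then $K\equiv L$ if and only if $(\RV_K,\Gamma_K)\equiv(\RV_L,\Gamma_L)$. If $K$ is an $\Lang$-substructure of $L$, then $K\preceq L$ if and only if $(\RV_K,\Gamma_K)\preceq(\RV_L,\Gamma_L)$.
\end{corollary}
\begin{proof}
An equation $\tau=\tau'$ between field terms can be written as $\rv(\tau-\tau')=0$. So, by Theorem~\ref{qe}, every formula is equivalent to a formula of the sorts $\RVs$ and $\Gs$ into which leading terms of field terms have been substituted. This gives the second claim. For the first, a closed field term denotes the same rational number in every model, and the leading term of a rational number is definable in these two sorts, uniformly and without parameters.
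\end{proof}

\end{document}
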